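\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\Var}{\mathrm{Var}}

\title{Exponentially large stochastic resonance gains in finite sets of interacting bistable subsystems: optimal growth rate and amplitude threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the stochastic resonance gain of $N$ globally coupled bistable subunits can be made with rectangular pulses of a given amplitude $A$. In the ordered phase, we prove that the gain optimized over pulse width and period equals $\exp\{N[\Delta(0)-2\Delta(A)]\}$, up to powers of $N$, when this exponent is positive. Otherwise it is bounded by a power of $N$. Here $\Delta(h)$ is an explicit free energy barrier under a constant force $h$. The amplitude separating the two behaviors is less than half the deterministic threshold. The proof treats the full Langevin dynamics at fixed noise strength.
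\end{abstract}

\maketitle

In stochastic resonance (SR), noise helps a nonlinear system to follow a periodic signal \cite{gam98}. The SR gain compares the signal-to-noise ratio (SNR) of the output with that of the input. It cannot exceed unity in linear response \cite{dew95,cas03a}, but it does for a single bistable unit driven by subthreshold pulses \cite{gin01,cas04}. For square waves this has been explained within a two-state approximation \cite{cas03b}. Much larger gains occur in finite sets of globally coupled units \cite{cas06}. Cubero \emph{et al.} \cite{cub07} found, in simulations of ten units, that a small duty cycle raises them further. They attributed the effect to reliable switching during the pulses and rare switching between them. Cubero \cite{cub08} later studied these sets with truncated cumulant hierarchies and an effective potential. For a fixed square wave he found that, as the set grows, the gain saturates if the force removes one of the two collective attractors, and decreases if it does not.

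These works leave open how large the gain can be. We show that it can grow exponentially with the number of subunits, even when both attractors survive. We obtain the exact growth rate by proving an upper bound for all pulse widths and periods and exhibiting pulses that attain it.

The coordinates $x=(x_1,\ldots,x_N)$ of the subunits obey the Desai--Zwanzig equations \cite{des78}
\begin{equation}
\ud x_i=[x_i-x_i^3+\theta(S-x_i)+F(t)]\ud t+\sqrt{2D}\,\ud W_i .
\label{eq:lang}
\end{equation}
Here $S=N^{-1}\sum_i x_i$ is the collective variable, $\theta>0$, and the $W_i$ are independent Wiener processes. The force has period $T=2\pi/\Omega$, satisfies $F(t+T/2)=-F(t)$, and is given by
\begin{equation}
F(t)=\begin{cases}A,&0\le t<t_c,\\ 0,&t_c\le t<T/2.\end{cases}
\end{equation}
Its duty cycle is $r=2t_c/T\in(0,1]$. It is subthreshold if $A<A_{\rm th}=2/(3\sqrt3)$.

Angular brackets denote averages in the asymptotic periodic state, and $\Var\,Y=\langle|Y-\langle Y\rangle|^2\rangle$. We set
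\begin{align}
S_1&=\frac1T\int_0^T e^{-i\Omega t}\langle S(t)\rangle\,\ud t,\\
\sigma^2&=\lim_{t\to\infty}\frac1t\Var\int_0^t e^{-i\Omega s}S(s)\,\ud s .
\end{align}
The numerator and denominator of the output SNR of Ref.~\cite{cub07} are $Q_u=2|S_1|^2$ and $Q_l=\sigma^2/\pi$. Dividing by the input SNR, $2A^2N(1-\cos\pi r)/(\pi D)$, gives the gain
\begin{equation}
G=\frac{\pi^2D\,|S_1|^2}{2NA^2\sin^2(\pi r/2)\,\sigma^2}.
\label{eq:G}
\end{equation}
Thus $G$ lies between two constant multiples of $|S_1|^2/(Nr^2\sigma^2)$.

The result is expressed through the distribution of one subunit in a static field $z$,
\begin{equation}
\begin{split}
\pi_z(\ud y)&=Z(z)^{-1}e^{-w_z(y)/D}\ud y,\\
w_z(y)&=y^4/4+(\theta-1)y^2/2-zy .
\end{split}
\end{equation}
Its mean $m(z)$ is odd and increasing, and $m'(0)=v/D$, where $v$ is the variance of $\pi_0$. For $z\ge0$, let $y_0\ge0$ be the largest root of $w_z'$. Since $w_z(y_0+u)-w_z(y_0-u)=2y_0u^3$, we have $m(z)\le y_0$, and so
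\begin{equation}
\theta m(z)-z\le y_0-y_0^3\le A_{\rm th}.
\label{eq:mode}
\end{equation}
Because $w_0$ is even and $w_0'$ is convex on $[0,\infty)$, the GHS inequality \cite{ell76} states that $m$ is concave on $[0,\infty)$. The concavity is strict, as $m$ is analytic and $m(z)=O(z^{1/3})$.

We work in the ordered phase, $\theta v>D$. It contains all $D<\theta/3$. Indeed, $\pi_0(y^4)=D+(1-\theta)v$ by partial integration, while $m'''(0)\le0$ gives $\pi_0(y^4)\le3v^2$, and these force $v>D/\theta$ when $D<\theta/3$. In this phase the coercive force $A_c=\max_{z\ge0}[\theta m(z)-z]$ is positive. With $[u]_+=\max(u,0)$, define
\begin{align}
\Delta(h)&=\frac1{\theta D}\int_0^\infty[\theta m(z)-z-h]_+\,\ud z,
\label{eq:Delta}\\
\Gamma&=\Delta(0)-2\Delta(A).
\end{align}
The quantity $\Delta(h)$ is the barrier per subunit, in units of $D$, for leaving the attractor that a constant force $h\ge0$ disfavors. It vanishes for $h\ge A_c$.

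Our result is the following. \emph{Fix $\theta>0$, $A>0$, and $D$ in the ordered phase. There are constants $C$, $r_0>0$, and $N_0$, depending only on these parameters, such that for $N\ge N_0$:}

\emph{(i) For all $t_c$ and $T$,}
\begin{equation}
G\le C\min\left\{r^{-2},\;N^{14}\left(1+e^{N\Gamma}\right)\right\}.
\label{eq:upper}
\end{equation}

\emph{(ii) For $t_c=N^4e^{N\Delta(A)}$ and all $r\le r_0$,}
\begin{equation}
G^{-1}\le C\left(N^2r^2+Nt_c\,r^3+N^9e^{-N\Gamma}\right).
\label{eq:lower}
\end{equation}

In particular, the supremum $G_{\max}$ of the gain over $t_c$ and $T$ satisfies
\begin{equation}
\lim_{N\to\infty}\frac{\ln G_{\max}}{N}=\Delta(0)-2\Delta(A)
\end{equation}
when the right side is positive, and is $O(N^{14})$ otherwise.

This yields a sharp amplitude threshold. The function $\Delta$ is strictly decreasing and strictly convex on $[0,A_c]$, since $-\theta D\Delta'(h)$ is the length of the interval where the integrand of Eq.~(\ref{eq:Delta}) is positive. Exponential growth therefore occurs exactly for $A>A_*$, where
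\begin{equation}
\Delta(A_*)=\frac{\Delta(0)}2,\qquad A_*<\frac{A_c}2\le\frac{A_{\rm th}}2\approx0.192 .
\end{equation}
For $A_*<A<A_c$ the force removes neither attractor, yet the gain is exponentially large. Moreover, $A_c$ is continuous in $D$ and vanishes for large $D$, because $v=O(\sqrt D)$. Every $A>0$ thus gives exponential growth for a suitable range of noise strengths.

The bounds also describe the dependence on the duty cycle. At fixed $r$ the gain is bounded uniformly in $N$, in agreement with Ref.~\cite{cub08}. If $A\ge A_c$, $t_c=N^4$, and $r\le r_0$, then $G$ equals $\min\{r^{-2},e^{N\Delta(0)}\}$ up to powers of $N$.

The values $\theta=0.5$, $D=0.08$, $A=0.3$ of Ref.~\cite{cub07} belong to this last case. Here $D<\theta/3$, and $v^2\le D+v/2$ gives $v<0.63$. Concavity then implies $z\ge0.126\,m(z)$ for $z\ge0$, so $\theta m-z\le0.2992$ when $m\le0.8$. When $m>0.8$, Eq.~(\ref{eq:mode}) gives $\theta m-z\le0.288$. Hence $A_c<0.3$.

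The exponent has a simple interpretation. A pulse switches the set at a rate of about $e^{-N\Delta(A)}$, and the signal power is quadratic in this rate. Spontaneous jumps between pulses produce a noise power that is linear in their rate, $e^{-N\Delta(0)}$. The gain is limited by the ratio of the two.

We now give the proof. Throughout, $N$ is large, the positive constants $c$ and $C$ depend only on $\theta$, $D$, and $A$, and all estimates are uniform in $t_c$ and $T$. We abbreviate
\[
\epsilon=e^{-N\Delta(0)},\quad \epsilon_A=e^{-N\Delta(A)},\quad \tau=N^4,\quad \eta=e^{-N^2}.
\]

We start with three properties that hold for any force with $|F|\le A$. First, the drift of $x_i$ increases with $x_j$ for $j\ne i$. Solutions driven by the same noise therefore preserve the coordinatewise order of initial conditions and of forces. Second, in It\^o's formula for $N^{-1}\sum_ix_i^{2k}$ the coupling term is nonpositive and the cubic drift dominates. Each moment of $x_i$ in the periodic state is thus bounded uniformly in $N$ and $t$.

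Third, the transition operator $P$ over any time interval of length 2 satisfies
\begin{equation}
|Pf(x')|^2\le e^{CN}P(f^2)(x)\quad\text{for all }x,x'.
\label{eq:harnack}
\end{equation}
This is a Harnack inequality of Wang's type, and we use the coupling proof of Ref.~\cite{wang}. For two solutions with the same noise, $\rho=|x-x'|^2/N$ obeys $\dot\rho\le2\rho-\rho^2/2$. Hence $\rho\le5$ after unit time, whatever the initial points. During the next unit of time, push $x'$ toward $x$ with an extra force of magnitude $2\sqrt{5N}$ until they meet. They do meet, because their distance decreases at a speed of at least $\sqrt{5N}$. The Girsanov weight that removes this force has second moment at most $e^{10N/D}$, and the Cauchy--Schwarz inequality gives Eq.~(\ref{eq:harnack}). The same argument works for any positive time, with another constant.

Applied to indicator functions, Eq.~(\ref{eq:harnack}) is a Doeblin condition. The periodic state is therefore unique and exponentially mixing, and $\sigma^2$ exists. By uniqueness, a shift by $T/2$ is equivalent to the reflection $x\to-x$.

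Our first estimate is a noise floor of the Cram\'er--Rao type (compare Ref.~\cite{dec20}). Take a smooth function $\alpha$ with $\alpha(0)=0$ and $\alpha(t)=e^{i\Omega t}$ for $t\ge1$. In the linearization of Eq.~(\ref{eq:lang}), the extra forces $k_i=\dot\alpha+(3x_i^2-1)\alpha$ displace every coordinate by exactly $\alpha(t)$. Integration by parts on Wiener space \cite{bis84} gives $\langle S(s)J_t\rangle=\alpha(s)$ for $s\le t$, where
\[
J_t=(2D)^{-1/2}\sum_i\int_0^tk_i\,\ud W_i .
\]
Thus $\langle J_t\int_0^te^{-i\Omega s}S\,\ud s\rangle/t\to1$. Also $\langle J_t\rangle=0$, and $\langle|J_t|^2\rangle\le CN(1+\Omega^2)t$ for large $t$. The Cauchy--Schwarz inequality yields
\begin{equation}
\sigma^2\ge\frac{c}{N(1+\Omega^2)}.
\label{eq:floor}
\end{equation}
The moment bounds show that $\langle S\rangle$ and its time derivative are bounded, so $|S_1|^2\le C/(1+\Omega^2)$. This proves $G\le Cr^{-2}$.

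Next we study the dynamics under a constant force $h\in\{0,A\}$. Exponentially slow switching in such models is well known \cite{daw89,bas19}. We derive the bounds that we need by the Gaussian decomposition method of Bauerschmidt and Bodineau \cite{bau19}. The equilibrium measure is
\begin{equation}
\begin{split}
\mu_h&=\int\nu_h(z)\,\pi_z^{\otimes N}\,\ud z,\qquad \nu_h\propto e^{-NV_h},\\
V_h(z)&=\frac{(z-h)^2}{2\theta D}-\ln Z(z).
\end{split}
\label{eq:HS}
\end{equation}
Given $x$, the auxiliary variable $z$ is Gaussian with mean $h+\theta S$ and variance $\theta D/N$. The measures $\pi_z^{\otimes N}$ increase stochastically with $z$. Together with the Harris inequality for product measures, this shows that increasing functions are positively correlated under $\mu_0$.

Since $\theta DV_h'=z-\theta m(z)-h$, we have $\Delta(h)=\int_{-\infty}^0[V_h']_+\ud z$. For $h\ge A_c$, $V_h$ is monotone on each side of a single minimum. For $h<A_c$ it has two minima $z_-<0<z_+$, separated by a maximum $z_s\le0$, and $V_h(z_s)-V_h(z_-)=\Delta(h)$. In the latter case Laplace's method gives
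\begin{equation}
c\,e^{-N\Delta(h)}\le\frac{\nu_h(z_s)}{\nu_h(z<z_s)}\le C\sqrt N e^{-N\Delta(h)} .
\label{eq:laplace}
\end{equation}

Let $P^h_t$ be the transition semigroup and $L_h$ its generator. It is self-adjoint in $L^2(\mu_h)$, with Dirichlet form $\mathcal E_h(f)=D\mu_h(|\nabla f|^2)$. Integrating Eq.~(\ref{eq:harnack}) over $x$ shows that $P_2^h$ maps $L^2(\mu_h)$ to $L^\infty$ with norm at most $e^{CN}$. In particular, the spectrum is discrete. Let $\lambda_h$ be the spectral gap, write $\lambda=\lambda_0$, and let $\lambda'$ be the next eigenvalue of $-L_0$. We claim that
\begin{equation}
\lambda_h\ge\frac cN e^{-N\Delta(h)},\qquad\lambda'\ge\frac cN .
\label{eq:gaps}
\end{equation}

The potential $w_z$ is a uniformly convex function plus a bounded one that does not depend on $z$. Hence $\pi_z^{\otimes N}$ satisfies a Poincar\'e inequality uniformly in $z$ and $N$ \cite{bgl14}. For $\bar f(z)=\pi_z^{\otimes N}(f)$ we have $\bar f'=(N/D)\,\mathrm{Cov}_z(f,S)$. It follows that
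\begin{equation}
\mu_h(f^2)\le C\mathcal E_h(f)+\nu_h(\bar f^2),\quad
\nu_h(\bar f'^2)\le CN\mathcal E_h(f).
\label{eq:twoscale}
\end{equation}
Let $I$ be an interval or half-line with endpoint $z_0$, on which $V_h$ increases away from $z_0$. Then
\begin{equation}
\int_I[\bar f-\bar f(z_0)]^2\nu_h\,\ud z\le C\int_I\bar f'^2\nu_h\,\ud z .
\label{eq:hardy}
\end{equation}
To see this, take $I$ to the right of $z_0$ and use $[\bar f(z)-\bar f(z_0)]^2\le(z-z_0)\int_{z_0}^z\bar f'^2$. After exchanging the integrals, it suffices to bound the integral of $(z-z_0)e^{-N[V_h(z)-V_h(u)]}$ over $z\in I$, $z>u$. This is bounded uniformly in $u$ and $N$, because $V_h$ is increasing and $V_h'$ grows linearly.

For $h\ge A_c$, Eqs.~(\ref{eq:twoscale}) and (\ref{eq:hardy}) give $\lambda_h\ge c/N$. For $h<A_c$, apply Eq.~(\ref{eq:hardy}) on both sides of $z_-$ and of $z_+$. If $\bar f(z_\pm)=0$, we obtain $\mu_h(f^2)\le CN\mathcal E_h(f)$, and the min-max principle gives $\lambda'\ge c/N$. If only $\bar f(z_+)=0$, which can be arranged by subtracting a constant, there is an extra term $2\nu_h(z<z_s)\bar f(z_-)^2$. Since $\bar f(z_-)^2\le C\nu_h(\bar f'^2)/\nu_h(z_s)$, Eq.~(\ref{eq:laplace}) completes the proof of Eq.~(\ref{eq:gaps}).

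For $h<A_c$, let $\chi_h(x)$ be the conditional probability of $z<z_s$ given $x$. It is the standard normal distribution function evaluated at $u=(z_s-h-\theta S)\sqrt{N/(\theta D)}$. Both $|\nabla\chi_h|^2$ and $\chi_h(1-\chi_h)$ are at most $Ce^{-u^2/2}$, and $\mu_h(e^{-u^2/2})=\sqrt{2\pi\theta D/N}\,\nu_h(z_s)$. By Eq.~(\ref{eq:laplace}),
\begin{equation}
\mathcal E_h(\chi_h)+\mu_h[\chi_h(1-\chi_h)]\le Ce^{-N\Delta(h)}\mu_h(\chi_h).
\label{eq:chi}
\end{equation}

We can now describe the slow mode of the undriven system. The odd function $g=1-2\chi_0$ has $\mathcal E_0(g)\le C\epsilon$ and $1-C\epsilon\le\mu_0(g^2)\le1$. Together with Eq.~(\ref{eq:gaps}), this shows that $\lambda$ is simple and that its normalized eigenfunction $\phi$, with a suitable sign, satisfies
\begin{equation}
c\epsilon/N\le\lambda\le C\epsilon,\qquad\mu_0(g\phi)\ge1-CN\epsilon .
\label{eq:slow}
\end{equation}
Being simple and not orthogonal to $g$, the mode $\phi$ is odd. Since $\mu_0(Sg)=\nu_0(|m|)$, the overlap $a=\mu_0(S\phi)$ converges to a positive limit. Also, $\phi$ is increasing, because $a\phi=\lim_{t\to\infty}e^{\lambda t}P_t^0S$.

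Let $p^h_t$ be the transition density relative to $\mu_h$. The remainder of its spectral expansion is at most $e^{CN-\Lambda(t-4)}$, where $\Lambda$ is the first omitted eigenvalue. Thus, uniformly in $x$ and $x'$,
\begin{align}
|p_t^0-1-e^{-\lambda t}\phi(x)\phi(x')|&\le\eta e^{-t/\tau},&t&\ge\tau,
\label{eq:kernel}\\
|p_t^A-1|&\le\eta,&t&\ge\tau/\epsilon_A .
\label{eq:reset}
\end{align}
Taking $x'=-x$ in Eq.~(\ref{eq:kernel}) and using $p^0_\tau\ge0$, we find
\begin{equation}
1\le B:=\sup|\phi|\le1+C\epsilon\tau .
\label{eq:B}
\end{equation}

The central step is to show that the pulses cannot suppress the noise due to spontaneous jumps:
\begin{equation}
\sigma^2\ge\frac{c\lambda}{\lambda^2+\Omega^2}\qquad\text{for }r\le1/2 .
\label{eq:jump}
\end{equation}
For $T<32\tau$ this follows from Eq.~(\ref{eq:floor}), since $\lambda$ is exponentially small. Otherwise, put $\ell=\min(T/8,1/\lambda)\ge4\tau$. Choose disjoint windows of length $\ell$ inside the force-free intervals, each starting at least $\tau$ after the preceding pulse. They can be chosen to cover at least one eighth of the time axis.

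Conditioning on the path outside the windows lowers the variance on average, and makes the windows independent bridges of the undriven process. Each window contributes the average of the conditional variance of $Y=\int_0^\ell e^{-i\Omega s}S\,\ud s$ given its two endpoints. After averaging over the final point, this is a nonnegative even function of the initial point. By Eq.~(\ref{eq:kernel}), the even part of the initial density relative to $\mu_0$ is at least $1-\eta$. Therefore
\begin{equation}
\sigma^2\ge\frac c\ell\,\langle|Y-\hat Y|^2\rangle_{\rm eq},
\label{eq:bridge}
\end{equation}
where the average is taken in undriven equilibrium and a hat denotes conditional expectation given both endpoints.

Let $\gamma(s)=\gamma_0(s/\ell)$, where $\gamma_0\ge0$ is a fixed nonzero smooth function supported in $[1/4,3/4]$. Set
\[
\kappa=\lambda^2\gamma-\ddot\gamma,\qquad M=\int_0^\ell\kappa(s)\phi(x(s))\,\ud s .
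\]
Then $|M|\le C$ and $\int\kappa(t)e^{-\lambda|t-s|}\ud t=2\lambda\gamma(s)$. The equilibrium correlations of $\phi$ with $S$ and with itself are $ae^{-\lambda|t-s|}$ and $e^{-\lambda|t-s|}$. Using $\Omega\ell\le\pi/4$ and $\lambda\ell\le1$, we get
\begin{align*}
|\langle YM\rangle_{\rm eq}|&=2\lambda a\Big|\int\gamma e^{-i\Omega s}\ud s\Big|\ge c\lambda\ell,\\
\langle M^2\rangle_{\rm eq}&=2\lambda\int(\lambda^2\gamma^2+\dot\gamma^2)\,\ud s\le C\lambda/\ell .
\end{align*}
The variable $M$ is almost orthogonal to all functions of the endpoints. Indeed, $\mu_0(\phi)=\mu_0(\phi^3)=0$, so on the support of $\kappa$ Eq.~(\ref{eq:kernel}) gives
\begin{multline*}
\int p^0_s(x,y)\phi(y)p^0_{\ell-s}(y,x')\,\mu_0(\ud y)\\
=e^{-\lambda s}\phi(x)+e^{-\lambda(\ell-s)}\phi(x')+O(\eta).
\end{multline*}
Both exponentials integrate to zero against $\kappa$. Hence $\langle|\hat M|\rangle_{\rm eq}\le C\eta$ and, $M$ being bounded, $\langle\hat M^2\rangle_{\rm eq}\le C\eta$. It follows that
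\[
|\langle\hat YM\rangle_{\rm eq}|=|\langle Y\hat M\rangle_{\rm eq}|\le C\ell\sqrt\eta=o(\lambda\ell).
\]
Applying the Cauchy--Schwarz inequality to $\langle(Y-\hat Y)M\rangle_{\rm eq}$, we obtain $\langle|Y-\hat Y|^2\rangle_{\rm eq}\ge c\lambda\ell^3$. With Eq.~(\ref{eq:bridge}), this proves Eq.~(\ref{eq:jump}).

We turn to the signal. A single pulse of width $t$, applied in equilibrium, induces the polarization $q(t)=\mu_0(P^A_t\phi)$. It is nonnegative by order preservation. We claim that
\begin{equation}
q(t)\le C(t+N^5)\,\epsilon_A .
\label{eq:q}
\end{equation}
For $A\ge A_c$ this follows from Eq.~(\ref{eq:B}). For $A<A_c$, let $z_s$ be the maximum of $V_A$ and let $\chi=\chi_A$. Let $\mu^-=\chi\mu_A/\mu_A(\chi)$, which is $\mu_A$ conditioned on $z<z_s$. We use the increasing function $\psi=1+\phi/B$, with values in $[0,2]$.

The ratio $\nu_A/\nu_0$ increases with $z$. Therefore $\mu^-$ stochastically dominates $\mu_0$ conditioned on $z<z_s$. Moreover, $V_0$ increases on $[z_s,0]$, and $V_0'\ge V_A'$ gives $V_0(z_s)-\min V_0\ge\Delta(A)$. Thus $\nu_0(z>z_s)\le1/2+C\sqrt N\epsilon_A$, and
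\[
q(t)/B=\mu_0(P^A_t\psi)-1\le C\sqrt N\epsilon_A+\mu^-(P^A_t\psi).
\]
Now use $\psi\le\chi\psi+2(1-\chi)$, the invariance of $\mu_A$, and the spectral bound $\mu_A[\chi(\chi-P^A_t\chi)]\le t\,\mathcal E_A(\chi)$. By Eq.~(\ref{eq:chi}),
\[
\mu^-(P_t^A\psi)\le\mu^-(\psi)+C(1+t)\epsilon_A .
\]
The density of $z$ under $\mu^-$, relative to $\nu_0$, is largest at $z_s$. There it is at most $C\sqrt N\epsilon_A/\epsilon$, by Eq.~(\ref{eq:laplace}) and $\nu_0(z_s)\ge\nu_0(0)\ge c\epsilon$. Hence $\mu^-(\psi)\le C\sqrt N(\epsilon_A/\epsilon)\mu_0(\chi_0\psi)$. Finally, $2\mu_0(\chi_0\psi)=1-\mu_0(g\phi)/B\le C\epsilon\tau$ by Eqs.~(\ref{eq:slow}) and (\ref{eq:B}). This proves Eq.~(\ref{eq:q}).

To pass from one pulse to a train, let $f_t$ be the density of the periodic state relative to $\mu_0$, and let $b=\langle\phi(x(t_c))\rangle$. Suppose that $T/2-t_c\ge\tau$. For $t_c+\tau\le t\le T/2$, Eq.~(\ref{eq:kernel}) gives
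\begin{equation}
f_t=1+be^{-\lambda(t-t_c)}\phi+O(\eta e^{-(t-t_c)/\tau}).
\label{eq:ft}
\end{equation}
By symmetry, $S_1$ is $2/T$ times the integral of $e^{-i\Omega t}\langle S\rangle$ over $[0,T/2]$. Inserting Eq.~(\ref{eq:ft}), we obtain
\begin{equation}
\frac T2|S_1|=a|b|\,\frac{1+e^{-\lambda T/2}}{|\lambda+i\Omega|}+O(t_c+\tau).
\label{eq:signal}
\end{equation}
Since $f_0(x)=f_{T/2}(-x)$ and $b=\mu_0(f_0P^A_{t_c}\phi)$, we also have
\[
b\left[1+e^{-\lambda(T/2-t_c)}\mu_0(\phi P^A_{t_c}\phi)\right]=q(t_c)+O(\eta).
\]
The bracket is at least 1, because $\phi$ and $P^A_{t_c}\phi$ are increasing and $\mu_0(\phi)=0$. Thus
\begin{equation}
|b|\le q(t_c)+C\eta .
\label{eq:b}
\end{equation}

The error in Eq.~(\ref{eq:signal}) is too large for very short pulses, so we treat $t_c\le N^{-2}$, $r\le N^{-3}$ separately. Norms here are those of $L^2(\mu_0)$, and $\partial=\sum_i\partial/\partial x_i$. The density $f_0$ is bounded, by the smoothing during the preceding force-free interval. The Fokker--Planck equation gives
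\begin{align*}
\frac{\ud}{\ud t}\|f_t\|^2&=-2\mathcal E_0(f_t)+2F\mu_0(f_t\,\partial f_t)\\
&\le-\mathcal E_0(f_t)+\frac{NF^2}D\|f_t\|^2 .
\end{align*}
Let $K=\sup_t\|f_t\|^2$. Since $Nt_c\to0$, periodicity implies $\|f_t\|^2=[1-o(1)]K$ at all times. It also implies that the time average of $\mathcal E_0(f_t)$ is at most $CNrK$.

Write $f_t=1+\beta(t)\phi+f_t^\perp$, with $f_t^\perp$ orthogonal to $1$ and $\phi$. By Eq.~(\ref{eq:gaps}), the time average of $\|f_t^\perp\|^2$ is at most $CN^2rK=o(K)$. The coefficient $\beta$ obeys $\dot\beta=-\lambda\beta+F\mu_0(f_t\,\partial\phi)$ and $\beta(t+T/2)=-\beta(t)$. Therefore $|\beta|\le At_c\sqrt{NK\lambda/D}=o(\sqrt K)$. Altogether $K\le1+o(K)$, and so $K\le2$.

Now put $U=(i\Omega-L_0)^{-1}S$. The time derivative of $e^{-i\Omega t}\mu_0(f_tU)$ integrates to zero over a period, which gives
\[
S_1=\frac1T\int_0^Te^{-i\Omega t}F(t)\,\mu_0(f_t\,\partial U)\,\ud t .
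\]
Thus $|S_1|^2\le CNr^2\mathcal E_0(U)$. The spectral theorem, $\mathcal E_0(S)=D/N$, and Eq.~(\ref{eq:gaps}) yield
\[
\mathcal E_0(U)\le\frac{a^2\lambda}{\lambda^2+\Omega^2}+\frac{CN}{1+\Omega^2}\le CN^2\sigma^2,
\]
where the last step uses Eqs.~(\ref{eq:floor}) and (\ref{eq:jump}). Hence $G\le CN^2$ for these pulses.

We can now finish the proof of (i). If $r\ge N^{-7}$, then $G\le Cr^{-2}\le CN^{14}$. If $r<N^{-7}$ and $t_c\le N^{-2}$, the preceding estimate applies. In the remaining case $r<N^{-7}$ and $t_c>N^{-2}$, so $T>2N^5$. Equations (\ref{eq:q}), (\ref{eq:signal}), and (\ref{eq:b}) then give
\[
\frac{|S_1|}r\le C\left(N^6+\frac{N^7\epsilon_A}{|\lambda+i\Omega|}\right).
\]
We use Eq.~(\ref{eq:floor}) for the first term and Eq.~(\ref{eq:jump}) for the second. The result is $G\le C(N^{12}+N^{13}\epsilon_A^2/\lambda)$. Since $\lambda\ge c\epsilon/N$ and $\epsilon_A^2/\epsilon=e^{N\Gamma}$, Eq.~(\ref{eq:upper}) follows.

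It remains to prove (ii). Take $t_c=\tau/\epsilon_A$ and $r\le1/2$, and note that $\epsilon t_c\to0$ because $\Delta(A)<\Delta(0)$. By Eq.~(\ref{eq:reset}), each pulse resets the system, and $b=\mu_A(\phi)+O(\eta)$.

For $z\le0$ we have $V_A(0)-V_A(z)\le\Delta(A)$, whereas $V_A(0)-\min V_A\ge\Delta(0)$. Hence $\nu_A(z<0)\le C\sqrt N\epsilon/\epsilon_A$. Conditioned on $z>0$, the measure $\mu_A$ dominates $\mu_0$, whose conditional mean of $\phi$ is $\mu_0(g\phi)$. With Eq.~(\ref{eq:slow}), this shows that
\begin{equation}
b\ge1-C\epsilon t_c .
\label{eq:blow}
\end{equation}
Since $t_c|\lambda+i\Omega|\le\lambda t_c+\pi r$, Eq.~(\ref{eq:signal}) gives
\begin{equation}
|S_1|\ge\frac c{T|\lambda+i\Omega|}\qquad\text{for }r\le r_0,
\label{eq:Slow}
\end{equation}
provided that the constant $r_0$ is small enough.

To bound the noise, let $Y_j$ be the integral of $e^{-i\Omega t}S$ over $[t_c+jT/2,\,t_c+(j+1)T/2]$. These blocks have equal variances. By Eq.~(\ref{eq:reset}), the joint law of the states at the start and end of a pulse has density within $3\eta$ of 1 relative to the product of its marginals. Conditional expectation across a pulse therefore contracts centered $L^2$ norms by a factor $3\eta$. The correlation of $Y_0$ and $Y_j$ is thus at most $(3\eta)^{j-1}$ for $j\ge1$, and $\sigma^2\le8\,\Var\,Y_0/T$.

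The part of $Y_0$ outside $[t_c+\tau,T/2]$ has variance at most $Ct_c^2$. Inside this interval, Eq.~(\ref{eq:ft}) bounds the law of the path by three times its equilibrium law. The component $S-a\phi$ therefore contributes at most $CT/\lambda'\le CNT$, and $a\phi$ contributes at most $CT/\lambda$. Furthermore, Eqs.~(\ref{eq:B}) and (\ref{eq:blow}) give
\[
\Var\,\phi(x(t))\le B^2-b^2e^{-\lambda T}\le C\epsilon T
\]
on this interval, so the contribution of $a\phi$ is also at most $C\epsilon T^3$. Consequently,
\[
\sigma^2\le C\left[N+t_c^2/T+\min(\epsilon T^2,1/\lambda)\right].
\]
Multiplying by $\lambda^2+\Omega^2$ and using $\lambda\le C\epsilon$ and $\lambda t_c\le1$, we find
\[
(\lambda^2+\Omega^2)\sigma^2\le C\left(N/T^2+t_c^2/T^3+\epsilon\right).
\]
Equations (\ref{eq:G}) and (\ref{eq:Slow}) now give $G^{-1}\le C(N^2r^2+Nt_cr^3+N\epsilon t_c^2)$. Since $\epsilon t_c^2=N^8e^{-N\Gamma}$, this is Eq.~(\ref{eq:lower}), and the proof is complete.

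In conclusion, the best SR gain that rectangular pulses can produce in the ordered phase is exponentially large in $N$ exactly when the pulses remove more than half of the collective barrier. Its growth rate is $\Delta(0)-2\Delta(A)$. The growth is cooperative, since the gain of uncoupled subunits does not depend on $N$ \cite{cas06}. It requires exponentially small duty cycles, and it concerns the SNR at the fundamental frequency, not the total information in the signal. The powers of $N$ in our bounds have not been optimized, and the bounds do not predict numerical values for sets as small as $N=10$.

\end{document}
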